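\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\seeds}{\mathbf{\Sigma}}
\newcommand{\gvec}{\boldsymbol{g}}
\newcommand{\cvec}{\boldsymbol{c}}
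\newcommand{\rvec}{\boldsymbol{r}}
\newcommand{\mvec}{\boldsymbol{m}}
\newcommand{\evec}{\boldsymbol{e}}
\newcommand{\kvec}{\boldsymbol{k}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Pt}{\mathrm{P}}
\DeclareMathOperator{\Cpx}{Cpx}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\evo}{evo}
\DeclareMathOperator{\Evo}{Evo}
\DeclareMathOperator{\Bgz}{Bgz}
\DeclareMathOperator{\N}{N}
\renewcommand{\setminus}{\smallsetminus}

\title[$\X$-foliations: heights and acyclicity]
{$\X$-foliations for cluster algebras:\\ heights and acyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Qiu and Tang that every $\X$-foliation on the cluster complex of a skew-symmetrizable cluster algebra is acyclic.
We first deduce from Laurent positivity that the numbers $\log F_w(1,\dots,1)$, placed on the $g$-vectors, are strictly convex.
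This assigns to each cluster an explicit real height, which cannot decrease along a leaf.
While the height is constant, the leaf follows the gradient of a single quadratic function.
The argument needs no green-to-red sequence, and it also shows that a leaf never returns to a closed top cell that it has left.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{Cluster algebras and green mutation}\

Let $\seeds$ be a cluster pattern in the sense of Fomin--Zelevinsky \cite{FZ02,FZ07}, with initial cluster $\xx$.
The signs of the $c$-vectors orient the exchange graph of $\seeds$, and the oriented edges are Keller's green mutations \cite{Ke}.
In finite type, this orientation is given by a linear functional on a generalized associahedron, cf.\ Hohlweg--Pilaud--Stella \cite{HPS}, so it has no cycles.
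In arbitrary type, Cao \cite{Cao} proved that it has no cycles by means of his $F$-invariant and dominant sets.

\subsection{$\X$-evo flow and $\X$-foliation}\

Qiu and Tang refined green mutation to a flow on the cluster complex, first for $2$-Calabi--Yau categories \cite{QT1} and then for cluster patterns admitting a green-to-red sequence \cite{QT2}.
The flow depends on a point $\X$ of the complex.
Its trajectories are piecewise linear curves, the \emph{$\X$-leaves}, which form the \emph{$\X$-foliation}.
The foliation is \emph{acyclic} if none of its leaves is a circle.

\begin{conjecture}[{\cite[Conj.~1.7]{QT1}}]\label{conj}
For each point $\X$, the $\X$-foliation is acyclic.
\end{conjecture}

A leaf may cross faces of high codimension, or run inside low-dimensional cells.
So the conjecture says more than the acyclicity of green mutation.

For cluster patterns, Conjecture~\ref{conj} is the main theorem of \cite{QT2}.
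The proof there orders the partial clusters by their dominant sets.
It uses the seed-independence of the $F$-invariant and its compatibility criterion, partial Bongartz (co-)completions, and the DT-transformations of reduced cluster patterns.
A proof in the categorical setting is reported in \cite[App.~A]{QT2}, under the reference [HZ]. We have not seen that work, and we treat only the cluster-algebraic setting.

\subsection{Main results}\

Each closed top cell of the cluster complex $\Cpx(\seeds)$ carries an affine vector field determined by $\X$.
A \emph{flow segment} is a straight segment in such a cell that follows this field.
A \emph{chain} is a finite sequence of flow segments joined head to tail, cf.\ Definition~\ref{def:chain}.
Every compact arc of an $\X$-leaf is a chain.

\paragraph{\textbf{Acyclicity}}\

\begin{theorem}[Theorem~\ref{thm:acyclic}]
Let $\seeds$ be any skew-symmetrizable cluster pattern and $\X$ any point of $\Cpx(\seeds)$.
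Then no chain is closed.
In particular, every $\X$-foliation is acyclic.
\end{theorem}

The second sentence is \cite[Thm.~5.8]{QT2}.
The first does not require a green-to-red sequence.
We also show that a leaf meets each closed top cell in a connected set (Corollary~\ref{cor:return}).

\paragraph{\textbf{The $\X$-height}}\

Write $\X=\sum a_ix_i$, where $\xx=(x_1,\dots,x_n)$ is a cluster.
Let $(c_{iw})$ be the $C$-matrix of a cluster $\ww$ with respect to $\xx$.
In the skew-symmetric case, the \emph{$\X$-height} of $\ww$ is
\[
    h(\ww)=\sum_{w\in\ww}\Big(\sum_{i=1}^n a_ic_{iw}\Big)\log F_w(1,\dots,1).
\]
The proof has three steps.
\begin{itemize}
\item Dropping all terms but one from a positive Laurent expansion shows that $\gvec_w\mapsto\log F_w(1,\dots,1)$ is strictly convex (Proposition~\ref{prop:convex}).
\item Hence, when a chain passes from one cell to the next, either $h$ increases or the vector field stays the same (Proposition~\ref{prop:height}).
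\item So a closed chain would follow one affine field. This field is a gradient, which is a contradiction.
\end{itemize}
The proof uses only the definition of the flow and the standard facts in Section~\ref{sec:pre}.
The deepest of these are positivity and sign-coherence \cite{GHKK}, which the earlier proof also uses.
No result of \cite{QT1,QT2} or \cite{Cao} enters.

Orienting an exchange graph by a convex support function is an idea from finite type \cite{CFZ,HPS}.
Our $h$ has the form of a linear functional evaluated at the vertices constructed in \cite{HPS}.
What we add is a support function that is globally convex in every type, and its application to the flow.
Two small steps also have precedents.
Lemma~\ref{lem:row} is the transport observation in the proof of \cite[Lem.~4.4]{QT2}, which we prove again.
The argument with units in Lemma~\ref{lem:monomial} is of the kind used in \cite{GLS}.

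\subsection{Organization of the paper}\
\begin{itemize}
\item Section~\ref{sec:pre} states the published results that we use.
\item Section~\ref{sec:flow} recalls the flow and introduces chains.
\item Section~\ref{sec:acyclic} constructs the height and proves the theorem.
\item Appendix~\ref{app} computes the heights in type $A_3$.
\end{itemize}

\subsection{Notation list}\

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}p{.24\linewidth}p{.68\linewidth}@{}}
\hline
Notation & Meaning\\
\hline
$\gvec_w$; $F_w$ & The $g$-vector and $F$-polynomial of a cluster variable $w$.\\
$c_{iw}$; $\rvec_i(\ww)$ & The entries and the $i$th row of the $C$-matrix of a cluster $\ww$.\\
$\cell(\ww)$ & The closed cell of $\ww$ in $\Cpx(\seeds)$.\\
$\evo(\ww)$; $\Evo_\ww$ & The parallel part and the affine field on $\cell(\ww)$.\\
$\ell(w)$; $\ell_\uu$ & $\log F_w(1,\dots,1)$, and its linear extension from a cluster $\uu$.\\
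$h(\ww)$ & The $\X$-height of $\ww$.\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries on cluster algebras}\label{sec:pre}

\begin{convention}
Clusters are written in boldface and regarded as sets.
For a cluster $\uu$ and $\kvec\in\ZZ^\uu$, we write $\uu^{\kvec}=\prod_{u\in\uu}u^{k_u}$.
We put $[a]_\pm=\max(\pm a,0)$, applied entrywise to vectors.
The standard basis of $\RR^n$ is $\evec_1,\dots,\evec_n$.
\end{convention}

\subsection{Cluster algebras}\

Let $\seeds$ be a cluster pattern of rank $n$ with skew-symmetrizer $D=\operatorname{diag}(d_1,\dots,d_n)$, where $d_i>0$.
Fix an initial cluster $\xx=(x_1,\dots,x_n)$ with exchange matrix $B$.
By \cite[Prop.~3]{CL}, a cluster determines its seed up to relabeling, and the cluster complex does not depend on the coefficients.
So we work with principal coefficients $\yy=(y_1,\dots,y_n)$ at $\xx$.

Let $\ww$ be a cluster with exchange matrix $(b_{vw})_{v,w\in\ww}$.
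Its $C$-matrix $C_\ww=(c_{iw})$ has columns $\cvec_w$ indexed by $w\in\ww$.
By definition \cite{FZ07}, the mutation $\mu_w$ replaces $w$ by the variable $w'$ with
\begin{equation}\label{eq:exchange}
    ww'=\yy^{[\cvec_w]_+}\prod_{v\in\ww\setminus\{w\}}v^{[b_{vw}]_+}
       +\yy^{[\cvec_w]_-}\prod_{v\in\ww\setminus\{w\}}v^{[b_{vw}]_-},
\end{equation}
and the new $C$-matrix has entries
\begin{equation}\label{eq:mutC}
    c'_{iw'}=-c_{iw},\qquad
    c'_{iv}=c_{iv}+[c_{iw}]_+b_{wv}+c_{iw}[b_{wv}]_-\quad(v\ne w).
\end{equation}

\subsection{$C$-matrices, $G$-matrices and $F$-polynomials}\

Each cluster variable $w$ has a $g$-vector $\gvec_w\in\ZZ^n$ and an $F$-polynomial $F_w$.
The matrix $G_\ww$ has columns $\gvec_w$ for $w\in\ww$.
We use the following five facts.
\begin{enumerate}
\item[(F1)] \emph{Laurent positivity} (\cite[Prop.~11.2]{FZ03}, \cite[Cor.~0.4]{GHKK}; cf.\ \cite{LS}).
For every cluster $\uu$, every cluster variable is a Laurent polynomial in $\uu$ with coefficients in $\ZZ_{\ge0}[\yy]$.
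\item[(F2)] \emph{Sign-coherence} (\cite[Cor.~5.5]{GHKK}).
Each column of $C_\ww$ lies in $\ZZ_{\ge0}^n$ or in $\ZZ_{\le0}^n$.
\item[(F3)] \emph{Separation} (\cite[Cor.~6.3 and Prop.~5.6]{FZ07}, with (F2)).
We have $w=\xx^{\gvec_w}F_w(\hat y_1,\dots,\hat y_n)$, where $\hat y_i=y_i\xx^{B\evec_i}$, and $F_w$ has constant term $1$.
\item[(F4)] \emph{Tropical duality} (\cite[Thm.~1.2]{NZ}, with (F2); cf.\ \cite[\S3.2]{CGY}).
For every labeled cluster $\ww$, we have $G_\ww^TDC_\ww=D$.
\item[(F5)] \emph{Connectedness} (\cite[Thm.~10]{CL}).
The clusters containing a given set of cluster variables form a connected subgraph of the exchange graph.
\end{enumerate}
By (F4), the $g$-vectors of a cluster form a basis of $\RR^n$, and $G_\ww D^{-1}C_\ww^T=D^{-1}$.
Let $d_w$ denote the entry of $D$ at the position of $w$ in a chosen labeling of $\ww$.
The $i$th column of the last identity reads
\begin{equation}\label{eq:dual}
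    d_i^{-1}\evec_i=\sum_{w\in\ww}d_w^{-1}c_{iw}\,\gvec_w.
\end{equation}

\subsection{Cluster complex}\

Consider the real vector space with the cluster variables as an orthonormal basis.
For a vector $\Pt$ in this space, let $\Pt_w$ be its $w$-coordinate, $\epsilon(\Pt)=\sum_w\Pt_w$ its coefficient sum, and $\supp\Pt=\{w\mid\Pt_w\neq0\}$.
For a subset $\vv$ of a cluster, $\cell(\vv)$ is the convex hull of $\vv$.
The \emph{cluster complex} $\Cpx(\seeds)$ is the union of these simplices.

We regard the rows of $C_\ww$ as vectors in the same space:
\[
    \rvec_i(\ww)=\sum_{w\in\ww}c_{iw}\,w.
\]

\begin{lemma}\label{lem:row}
If $\ww$ and $\uu$ are clusters and $\supp\rvec_i(\ww)\subset\uu$, then $\rvec_i(\ww)=\rvec_i(\uu)$.
\end{lemma}

\begin{proof}
By (F5), we can pass from $\ww$ to $\uu$ by mutations at variables outside $\supp\rvec_i(\ww)$.
By \eqref{eq:mutC}, a mutation at $w$ with $c_{iw}=0$ leaves the $i$th row unchanged.
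\end{proof}

\section{\texorpdfstring{$\X$-evo flows and $\X$-foliations}{X-evo flows and X-foliations}}\label{sec:flow}

In this section we recall the definitions of \cite{QT2}.
Let $\X$ be a point of $\Cpx(\seeds)$, and take as $\xx$ any cluster containing $\supp\X$.
Write
\[
    \X=\sum_{i\in I}a_ix_i,\qquad a_i>0,\qquad I\subset\{1,\dots,n\}.
\]

\subsection{The field on a top cell}\

For a vector $\rvec$, put $\N_\pm(\rvec)=[\rvec]_\pm/\epsilon([\rvec]_\pm)$ if $[\rvec]_\pm\ne0$, and $\N_\pm(\rvec)=0$ otherwise.

\begin{definition}[{\cite[Defs.~3.6 and 4.1]{QT2}}]
For a cluster $\ww$ and a point $\Pt\in\cell(\ww)$, set
\[
    \evo(\ww)=\sum_{i\in I}a_i\big(\N_+(\rvec_i(\ww))-\N_-(\rvec_i(\ww))\big),
    \qquad
    \Evo_\ww(\Pt)=\evo(\ww)-\epsilon(\evo(\ww))\,\Pt.
\]
\end{definition}

The $w$-coordinate of $\N_+(\rvec_i(\ww))-\N_-(\rvec_i(\ww))$ is a positive multiple of $c_{iw}$.
So (F2) gives, for $w\in\ww$,
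\begin{equation}\label{eq:sign}
    \operatorname{sign}\evo(\ww)_w=\operatorname{sign}\sum_{i\in I}a_ic_{iw}\ \in\{-1,0,1\},
\end{equation}
and this sign is $0$ only if $c_{iw}=0$ for all $i\in I$.

\subsection{Leaves and chains}\label{sec:leaves}\

Let $\vv$ be a subset of a cluster.
On the relative interior of $\cell(\vv)$, the \emph{upward $\X$-evo flow} is defined to be $\Evo_\ww$, where $\ww=\Bgz^\uparrow_\xx(\vv)$ is the Bongartz completion of \cite{CGY}.
This is the cluster containing $\vv$ whose $c$-vectors outside $\vv$ are nonnegative.
We will use only that it contains $\vv$.

A \emph{local leaf} is a maximal straight open interval inside an open cell along which this flow is nonzero and tangent.
It is oriented by the flow.
The \emph{$\X$-leaves} are the piecewise linear $1$-manifolds obtained by joining local leaves head to tail at their regular endpoints, cf.\ \cite[\S4.2]{QT2}.
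The downward flow runs through the same leaves backwards.

\begin{definition}\label{def:chain}
A \emph{flow segment} in a cluster $\ww$ is an oriented segment $[\V,\W]\subset\cell(\ww)$, with $\V\ne\W$, such that
\[
    \Evo_\ww(\Pt)\in\RR_{>0}\,(\W-\V)\qquad\text{for all $\Pt$ strictly between $\V$ and $\W$.}
\]
A \emph{chain} is a sequence of flow segments $[\V_{j-1},\V_j]$ in clusters $\ww_j$, for $j=1,\dots,N$ and $N\ge1$.
It is \emph{closed} if $\V_N=\V_0$.
\end{definition}

By these definitions, the closure of any subinterval of a local leaf in $\cell(\vv)$ is a flow segment in $\Bgz^\uparrow_\xx(\vv)$.
Leaves are piecewise linear, so a compact arc of a leaf consists of finitely many such segments.
Thus \emph{a compact arc of a leaf is a chain, and a leaf that is a circle is a closed chain}.
We impose no condition at the points $\V_j$, so we need no information on how a leaf continues across a face.

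\section{\texorpdfstring{Acyclicity via $\X$-height}{Acyclicity via X-height}}\label{sec:acyclic}

\subsection{A convexity inequality}\

For a cluster variable $w$, put $\ell(w)=\log F_w(1,\dots,1)$.
By (F1) and (F3), this is the logarithm of the value of $w$ when all $x_i$ and $y_i$ equal $1$.
For a cluster $\uu$, let
\[
    \ell_\uu\colon\RR^n\to\RR
\]
be the linear function with $\ell_\uu(\gvec_u)=\ell(u)$ for all $u\in\uu$.
We will compare $\ell(w)$ with $\ell_\uu(\gvec_w)$.
The following lemma settles the case of equality.

\begin{lemma}\label{lem:monomial}
If a cluster variable $w$ equals $\uu^{\kvec}$ for a cluster $\uu$ and $\kvec\in\ZZ^\uu$, then $w\in\uu$.
\end{lemma}

\begin{proof}
Suppose that a cluster variable $z$ is a Laurent monomial $\yy^{\boldsymbol b}\vv^{\boldsymbol l}$ in $\yy$ and a cluster $\vv$.
We claim that $\boldsymbol l$ is nonzero and nonnegative.
It is nonzero since $z\notin\QQ(\yy)$.
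Given $v\in\vv$, set all $y_i$ and all variables of $\mu_v(\vv)$ equal to $1$.
Then $v=2$ by \eqref{eq:exchange}, so $z=2^{l_v}$.
This is an integer by (F1), so $l_v\ge0$.

In particular, $\kvec$ is nonzero and nonnegative.
Choose a cluster $\ww\ni w$.
The ring $\ZZ[\yy^{\pm1},\ww^{\pm1}]$ contains $\uu$, and $w=\uu^{\kvec}$ is a unit in it.
So each $u$ with $k_u>0$ is a unit with positive coefficients, that is, a Laurent monomial.
By the claim, its total degree in $\ww$ is at least $1$.
Since $w$ has degree $1$, we get $\sum_uk_u=1$, and so $w\in\uu$.
\end{proof}

\begin{proposition}\label{prop:convex}
For every cluster $\uu$ and every cluster variable $w\notin\uu$, we have
\[
    \ell(w)>\ell_\uu(\gvec_w).
\]
\end{proposition}

\begin{proof}
By (F1), we can write $w=\sum_{\kvec}f_{\kvec}(\yy)\,\uu^{\kvec}$ with $f_{\kvec}\in\ZZ_{\ge0}[\yy]$.
Set $\yy=0$.
By (F3), each cluster variable $z$ becomes $\xx^{\gvec_z}$, so
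\[
    \xx^{\gvec_w}=\sum_{\kvec}f_{\kvec}(0)\,\xx^{G_\uu\kvec}.
\]
As $G_\uu$ is invertible, the monomials on the right are distinct.
Hence $f_{\kvec}(0)=1$ for the vector $\kvec$ with $G_\uu\kvec=\gvec_w$.
So $w-\uu^{\kvec}$ is a Laurent polynomial in $\uu$ and $\yy$ with nonnegative coefficients.
It is nonzero by Lemma~\ref{lem:monomial}.
Now set all $x_i$ and $y_i$ equal to $1$.
Every $u\in\uu$ takes a positive value, so $w$ takes a larger value than $\uu^{\kvec}$.
Taking logarithms,
\[
    \ell(w)>\sum_{u\in\uu}k_u\,\ell(u)=\ell_\uu(\gvec_w).\qedhere
\]
\end{proof}

\subsection{$\X$-height}\

\begin{definition}
Let $\mvec=\sum_{i\in I}a_id_i^{-1}\evec_i$.
The \emph{$\X$-height} of a cluster $\ww$ is $h(\ww)=\ell_\ww(\mvec)$.
\end{definition}

By \eqref{eq:dual}, the expansion of $\mvec$ in the $g$-vectors of $\ww$ is
\[
    \mvec=\sum_{w\in\ww}\alpha_w\gvec_w,\qquad \alpha_w=d_w^{-1}\sum_{i\in I}a_ic_{iw}.
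\]
Let $\uu$ be any cluster, and apply $\ell_\ww-\ell_\uu$ to this expansion.
The terms with $w\in\uu$ vanish, and we obtain
\begin{equation}\label{eq:key}
    h(\ww)-h(\uu)=\sum_{w\in\ww\setminus\uu}\alpha_w\,\big(\ell(w)-\ell_\uu(\gvec_w)\big).
\end{equation}
Each bracket is positive by Proposition~\ref{prop:convex}, and $\alpha_w$ has the sign of $\evo(\ww)_w$ by \eqref{eq:sign}.

\begin{proposition}\label{prop:height}
Let $[\V,\W]$ be a flow segment in $\ww$, and let $\uu$ be a cluster.
\begin{enumerate}
\item If $\V\in\cell(\uu)$, then $h(\uu)\le h(\ww)$.
\item If $\W\in\cell(\uu)$, then $h(\ww)\le h(\uu)$.
\end{enumerate}
In both cases, $h(\ww)=h(\uu)$ implies $\evo(\ww)=\evo(\uu)$.
\end{proposition}

\begin{proof}
(1) By continuity, $\Evo_\ww(\V)=\lambda(\W-\V)$ for some $\lambda\ge0$.
For $w\in\ww\setminus\uu$ we have $\V_w=0$, so the $w$-coordinate of this equation is
\[
    \evo(\ww)_w=\lambda\W_w\ge0.
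\]
Thus every term of \eqref{eq:key} is nonnegative.

(2) In the same way, $\Evo_\ww(\W)=\lambda(\W-\V)$ with $\lambda\ge0$ gives $\evo(\ww)_w=-\lambda\V_w\le0$ for $w\in\ww\setminus\uu$.
Thus every term of \eqref{eq:key} is nonpositive.

In either case, if $h(\ww)=h(\uu)$, then $\alpha_w=0$ for all $w\in\ww\setminus\uu$.
By (F2), this means that $\supp\rvec_i(\ww)\subset\uu$ for all $i\in I$.
Lemma~\ref{lem:row} gives $\rvec_i(\ww)=\rvec_i(\uu)$ for all $i\in I$, and hence $\evo(\ww)=\evo(\uu)$.
\end{proof}

\subsection{Acyclicity of $\X$-foliations}\

\begin{theorem}\label{thm:acyclic}
No chain is closed. In particular, every $\X$-foliation is acyclic.
\end{theorem}

\begin{proof}
Suppose that the flow segments $[\V_{j-1},\V_j]$ in $\ww_j$, for $1\le j\le N$, form a closed chain.
Each segment starts in the cell of the previous one, cyclically.
So Proposition~\ref{prop:height}(1) gives
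\[
    h(\ww_1)\le h(\ww_2)\le\dots\le h(\ww_N)\le h(\ww_1).
\]
These are all equalities.
By the same proposition, all the vectors $\evo(\ww_j)$ equal one vector $\mathrm{E}$.
Thus the whole chain follows the field $\Pt\mapsto\mathrm{E}-\epsilon(\mathrm{E})\Pt$, which is the gradient of
\[
    \Phi(\Pt)=\langle\mathrm{E},\Pt\rangle-\tfrac12\,\epsilon(\mathrm{E})\,\langle\Pt,\Pt\rangle.
\]
Let $\Pt_j$ be the midpoint of the $j$th segment. Then
\[
    \Phi(\V_j)-\Phi(\V_{j-1})=\big\langle\Evo_{\ww_j}(\Pt_j),\,\V_j-\V_{j-1}\big\rangle>0
\]
by Definition~\ref{def:chain}.
Summing over $j$ gives $\Phi(\V_N)>\Phi(\V_0)$, which contradicts $\V_N=\V_0$.

By Section~\ref{sec:leaves}, a leaf that is a circle would be a closed chain, so there is no such leaf.
\end{proof}

The same inequalities rule out any return to a cell.

\begin{corollary}\label{cor:return}
Let $\uu$ be a cluster.
A chain with both ends in $\cell(\uu)$ lies in $\cell(\uu)$.
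Hence every $\X$-leaf meets $\cell(\uu)$ in a connected set, possibly empty.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:height} gives $h(\uu)\le h(\ww_1)\le\dots\le h(\ww_N)\le h(\uu)$.
So $\evo(\ww_j)=\evo(\uu)$ for all $j$.
For $w\notin\uu$, the $w$-coordinate of the field at a point $\Pt$ of the chain is therefore $-\epsilon(\evo(\uu))\,\Pt_w$.
As $\Pt_w\ge0$, the coordinate $\Pt_w$ is monotone along the chain.
It vanishes at both ends, so it vanishes throughout.
\end{proof}

\begin{remark}
Suppose that $\supp\X=\xx$.
Then $\alpha_w>0$ if $w$ is green in $\ww$, and $\alpha_w<0$ if it is red.
So \eqref{eq:key} shows that every green mutation strictly lowers $h$.
This recovers Cao's theorem \cite{Cao} that the oriented exchange graph is acyclic.
The same formula shows that $\Bgz^\uparrow_\xx(\vv)$ is the unique highest cluster containing $\vv$.
\end{remark}

\appendix
\section{\texorpdfstring{$A_3$-Example}{A3-Example}}\label{app}

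We use the pattern and the numbering of \cite[App.~B]{QT2}, with $D$ the identity matrix and
\[
    B=\begin{pmatrix}0&-1&-1\\1&0&0\\1&0&0\end{pmatrix}.
\]
The non-initial cluster variables have the following data.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
w&x_4&x_5&x_6&x_7&x_8&x_9\\\hline
\gvec_w&-\evec_1&-\evec_3&-\evec_2&\evec_1-\evec_2-\evec_3&\evec_1-\evec_3&\evec_1-\evec_2\\
F_w(1,1,1)&2&3&3&5&2&2
\end{array}
\]
For $\uu=\{x_1,x_8,x_9\}$, the expansion $x_7=(x_8x_9+y_1y_2y_3)/x_1$ gives the inequality $\log5>\log4$ of Proposition~\ref{prop:convex}.

Take $\X=(x_1+x_2)/2$.
The heights of the fourteen clusters are as follows, where $ijk$ stands for $\{x_i,x_j,x_k\}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c}
\ww&2\sum_w\alpha_ww&\exp(-2h(\ww))\\\hline
123,\ 128&x_1+x_2&1\\
258&x_2+x_8-x_5&3/2\\
234,\ 245&x_2-x_4&2\\
139,\ 189&2x_1-x_9&2\\
789&2x_8+x_9-2x_7&25/8\\
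578&2x_8-x_5-x_7&15/4\\
369,\ 679&x_9-2x_6&9/2\\
567&x_7-x_5-2x_6&27/5\\
346,\ 456&-x_4-x_6&6
\end{array}
\]
One leaf lies entirely in the $1$-skeleton. Its closure is the chain
\[
    \tfrac12(x_4+x_6)\longrightarrow x_6\longrightarrow x_9\longrightarrow x_1\longrightarrow\X.
\]
Its segments are flow segments in $456$, $369$, $139$ and $123$, with parallel parts
\[
    -\tfrac12(x_4+x_6),\qquad \tfrac12x_9-x_6,\qquad x_1-\tfrac12x_9,\qquad \tfrac12(x_1+x_2).
\]
Along it, $\exp(-2h)$ takes the values $6>9/2>2>1$, so the height increases at each of the three crossings.

\end{document}
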